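\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ka}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\bSu}{\mathbf{\Sigma}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\op}{\mathrm{op}}
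\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\DecIrr}{DecIrr}
\DeclareMathOperator{\Lam}{Lam}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\intn}{int}

\title[Laminations and non-degenerate potentials]{Laminations as $\tau$-regular components\\ for all marked surfaces\\ and all non-degenerate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tagged triangulation of a marked surface $\bSu$, with or without boundary, and let $A$ be the Jacobian algebra of any non-degenerate potential on $Q(T)$ over an algebraically closed field. We show that the laminations of $\bSu$ and the generically $\tau$-regular components of the decorated representation varieties of $A$ form isomorphic partial KRS-monoids: dual shear coordinates become generic $g$-vectors, and intersection numbers become generic $E$-invariants. Geiß, Labardini-Fragoso and Wilson proved this for surfaces with non-empty boundary and one particular potential. On a closed surface with exactly one puncture the answer depends on the potential, but only through $\dim A$, which may be infinite, and we determine it in every case. Conversely, the statement fails for every degenerate potential. The proof uses no classification of modules or of potentials, and it also covers the Jacobian algebras of wild type.
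\end{abstract}
\maketitle

{\tiny\tableofcontents}

\section{Introduction}
Let $\Ka$ be an algebraically closed field of any characteristic, and let $\bSu=(\Sigma,\Ma,\Pu)$ be a marked surface in the sense of~\cite{FST08}. So $\Sigma$ is a compact, connected, oriented surface, the finite set $\Ma\subset\partial\Sigma$ meets every boundary component, $\Pu$ is a finite set of interior points, and $\Ma\cup\Pu\neq\emptyset$. \emph{The boundary may be empty.} As usual, we exclude spheres with at most three punctures, monogons with at most one puncture, and the unpunctured digon and triangle.

\subsection{Main result}
Let $T$ be a tagged triangulation of $\bSu$, let $W$ be a potential on its quiver $Q(T)$, and let $A$ be the complete Jacobian algebra of $(Q(T),W)$. We compare two partial monoids. The first is the set $\Lam(\bSu)$ of laminations, with the intersection number $\Int$ and the dual shear coordinates $\Sh_T$. The second is the set $\DecIrr^\tau(A)$ of decorated, generically $\tau$-regular irreducible components, with the generic symmetrized $E$-invariant $e_A$ and the generic $g$-vector $\bg_A$. Geiß, Labardini-Fragoso and Wilson~\cite[Thm.~1.1]{GLFW} proved that they are isomorphic if $\partial\Sigma\neq\emptyset$ and $W$ is Labardini-Fragoso's potential $W(T)$. We remove both hypotheses.

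Closed surfaces with exactly one puncture need some extra notation. There every tagged arc is plain at both ends or notched at both ends, and a plain arc $\alpha$ and a notched arc $\beta$ have $\Int(\alpha,\beta)=\intn(\alpha,\beta)+4$, where $\intn$ counts interior crossings. For $w\geq1$, let $\Int_w$ be obtained from $\Int$ by replacing this $4$ with $w$. Let $\Lam_T(\bSu)$ be the set of laminations whose arcs are all tagged like those of $T$.

\begin{Thm}\label{thm:main}
Let $W$ be any non-degenerate potential on $Q(T)$.
\begin{itemize}
\item[(a)] Suppose that $\bSu$ is not a once-punctured closed surface. Then $A$ is finite-dimensional, and there is a unique isomorphism of tame partial KRS-monoids
\[
\pi_T\colon(\Lam(\bSu),\Int,+)\to(\DecIrr^\tau(A),e_A,\oplus)
\quad\text{with}\quad \bg_A\circ\pi_T=\Sh_T .
\]
\item[(b)] Suppose that $\bSu$ is a once-punctured closed surface and $\dim A<\infty$. Then every entry of the Cartan matrix of $A$ equals $w:=\dim A/|T|^2$, and there is a unique such isomorphism with $\Int_w$ in place of $\Int$.
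\item[(c)] Suppose that $\bSu$ is a once-punctured closed surface and $\dim A=\infty$. Then there is a unique such isomorphism with $\Lam_T(\bSu)$ in place of $\Lam(\bSu)$.
\end{itemize}
\end{Thm}

For $W=W(T)$ we have $w=4$ in~(b), by~\cite[Prop.~4.8]{La12}. Hence the theorem of~\cite{GLFW} holds unchanged for the non-degenerate potentials of~\cite{LF09,LF16} on all closed surfaces. The other alternatives also occur. The sum of the $3$-cycles given by the triangles is a non-degenerate potential that falls under~(c). In characteristic zero, adding the $m$-th power of the cycle around the puncture gives a non-degenerate potential with $w=4m$; see~\cite[Cor.~9.20]{La16} and~\cite{GLM22}.

The one remaining hypothesis is necessary. Call a tagged arc \emph{reachable} if it belongs to a triangulation obtained from $T$ by flips.

\begin{Thm}\label{thm:converse}
Let $W$ be any potential on $Q(T)$. Suppose that some map $\pi$ from the reachable arcs to $\DecIrr^\tau(A)$ satisfies $\bg_A(\pi\alpha)=\Sh_T(\alpha)$ and $e_A(\pi\alpha,\pi\beta)=\Int(\alpha,\beta)$ for all $\alpha,\beta$. Then $W$ is non-degenerate.
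\end{Thm}

Theorem~\ref{thm:main} includes the once-punctured torus and the torus with a single marked point on its boundary. Their quivers, called $T_1$ and $T_2$ in~\cite{GLFS16}, carry non-degenerate potentials of wild type. Nevertheless, a lamination does not intersect itself, so we obtain the following.

\begin{Cor}\label{cor:tame}
For every non-degenerate potential on $Q(T)$ we have $e_A(Z,Z)=0$ for all $Z\in\DecIrr^\tau(A)$. In particular, $A$ is $E$-tame whenever it is finite-dimensional.
\end{Cor}

This proves the part of a conjecture of Haerizadeh and Yurikusa~\cite[Conj.~1.3]{HY25} that concerns $T_2$.

\subsection{Earlier work}
The unpunctured case of~\cite[Thm.~1.1]{GLFW} is due to Geiß, Labardini-Fragoso and Schröer~\cite{GLFS22}. Both proofs rest on a description of the modules over a gentle or skewed-gentle Jacobian algebra and of the morphisms between them. The triangulations which provide such algebras require a boundary.

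For pairs of tagged arcs, the equality of $e_A$ and $\Int$ is largely known. Qiu and Zhou~\cite{QZ17} proved it for $\partial\Sigma\neq\emptyset$. Yurikusa~\cite{Yu24} identified the dimension vectors of $\tau$-rigid modules with intersection vectors on all surfaces. In the once-punctured closed case he did so for the potentials with $w=4m$ mentioned above, using weighted intersection numbers. For the once-punctured torus, the components were studied for particular potentials in~\cite{CLS15,Ri15}. What is new here is the treatment of closed curves on closed surfaces, of arbitrary potentials, and the converse.

\subsection{Proof strategy for the main result}
Both monoids are parametrized by integer vectors, so the task is to prove $e_A=\Int$. We do this in three steps, none of which uses~\cite[Thm.~1.1]{GLFW}.

First, $e_A$ and $\Int$ obey the same exchange relation under flips (Proposition~\ref{prp:exch} and Lemma~\ref{lem:exch}). This settles the reachable arcs. The relation is the recursion for $f$-vectors~\cite{FG19}, and on the geometric side it is a sum of two tropical Ptolemy relations, compare~\cite{FT18}.

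Second, we show that $e_A(\gamma,\gamma)=0$ for every simple closed curve $\gamma$. As in~\cite{GLFW2}, we choose a triangulation adapted to $\gamma$. The first step then gives enough information about an unknown potential to reduce the claim to linear algebra in dimension at most four.

Third, we approximate $\gamma$ by the arcs obtained from one arc by repeated Dehn twists, and use the subadditivity of $e_A$ to pass to the limit. This approximation was used to prove the density of $g$-vector fans in~\cite{Yu20,PY23}. For subadditivity and limits of generic $E$-invariants, see~\cite{DF15,Fe23}.

\section{Partial KRS-monoids and preliminary results}\label{sec:alg}

\subsection{Basic definitions}
We use the language of~\cite[Sec.~2.1]{GLFW}. A \emph{partial monoid} is a set $X$ with a symmetric function $e\colon X\times X\to\NN$ and a sum $x\oplus y$, defined when $e(x,y)=0$. The sum is commutative and associative, it has a neutral element, and $e$ is additive in each argument. We speak of a \emph{partial KRS-monoid} if every element is a sum of indecomposable elements in a unique way, and call it \emph{tame} if $e(x,x)=0$ for all $x$. An \emph{isomorphism} is a bijection which respects $e$ and $\oplus$.

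Let $Q$ be a quiver with $n$ vertices, and $\fm$ the arrow ideal of its complete path algebra. Let $A$ be the quotient by a closed ideal contained in $\fm^2$. We also write $\fm$ for its image in any quotient, and put $A_p:=A/\fm^p$. We compose paths from left to right and use right modules. The idempotents are $\eps_i$, the simple modules are $S_i$, and $P_i:=\eps_iA$. We write $\hom$ for $\dim\Hom$, $[x]_+$ for $\max(x,0)$, and $\be_i$ for the unit vectors of $\ZZ^n$.

A \emph{decorated representation} is a pair $\cM=(M,\bv)$, where $M$ is a finite-dimensional (hence nilpotent) module and $\bv\in\NN^n$. We identify $M$ with $(M,0)$ and put
\begin{align*}
\bg(\cM)_i&:=-\hom(M,S_i)+\dim\Ext^1_A(M,S_i)+v_i,\\
E^\circ(\cM,\cN)&:=\hom(M,N)+\bg(\cM)\cdot\dimv N,\\
E(\cM,\cN)&:=E^\circ(\cM,\cN)+E^\circ(\cN,\cM).
\end{align*}
If $\fm^{p-1}$ annihilates $M$ and $N$, these numbers are the same over $A$ and over $A_p$, since an extension of $M$ by a simple module is then an $A_p$-module. Over $A_p$ we have $E^\circ(\cM,\cN)=\hom(N,\tau M)+\bv\cdot\dimv N$. So $E^\circ\geq0$, and $E$ is the symmetrized $E$-invariant of~\cite{DWZ10}.

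An irreducible component $Z$ of a variety of decorated representations is \emph{generically $\tau$-regular} if the orbit of a general $\cM\in Z$ has codimension $E^\circ(\cM,\cM)$ in $Z$. These components form the set $\DecIrr^\tau(A)$. We denote by $\bg_A(Z)$ and $e_A(Z,Z')$ the generic values of $\bg$ and $E$, and by $Z\oplus Z'$ the closure of the set of direct sums.

\subsection{Generic presentations and truncation}
Suppose for the moment that $A$ is finite-dimensional. A map $f\colon P^1\to P^0$ of projective modules is the direct sum of an isomorphism, a minimal presentation of $\coker f$, and a map $\bigoplus_i P_i^{v_i}\to0$. Put $\cM_f:=(\coker f,\bv)$. Every decorated representation arises in this way, $\bg(\cM_f)=[P^1]-[P^0]$, and
\begin{equation}\label{eq:homotopy}
E(\cM_f,\cM_{f'})=\hom(f,f'[1])+\hom(f',f[1]),
\end{equation}
computed in the homotopy category. Each term on the right is the corank of a linear map which depends linearly on $(f,f')$, so it is upper semicontinuous.

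\begin{Thm}[\cite{CBS02,CLS15,DF15,Pl13}]\label{thm:fd}
Let $A$ be finite-dimensional.
\begin{itemize}
\item[(a)] $(\DecIrr^\tau(A),e_A,\oplus)$ is a partial KRS-monoid, and $\bg_A$ is an additive bijection from it onto $\ZZ^n$.
\item[(b)] Let $[P^1]-[P^0]=\bg_A(Z)$. If $f$ runs through any sufficiently small non-empty open subset of $\Hom(P^1,P^0)$, then the orbits of the $\cM_f$ form a dense subset of $Z$.
\end{itemize}
\end{Thm}

See also~\cite[Thm.~2.5]{GLFW} for~(a) and~\cite[Sec.~5]{BS25} for~(b). Now let $A$ be arbitrary again. Let $G_A\subseteq\ZZ^n$ be the set of $g$-vectors of all decorated representations. It is closed under addition.

\begin{Lem}\label{lem:basic}
The map $\bg_A\colon\DecIrr^\tau(A)\to G_A$ is bijective. Denote its inverse by $\bg\mapsto Z(\bg)$, and put $e_A(\bg,\bh):=e_A(Z(\bg),Z(\bh))$. For $\bg,\bg',\bh\in G_A$ the following hold.
\begin{itemize}
\item[(a)] $e_A(\bg,\bh)=\min\{E(\cM,\cN)\mid\bg(\cM)=\bg,\ \bg(\cN)=\bh\}$. A general $\cM\in Z(\bg)$ satisfies $\hom(M,S_k)=[-g_k]_+$ for all $k$.
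\item[(b)] $e_A(\bg+\bg',\bh)\leq e_A(\bg,\bh)+e_A(\bg',\bh)$. If $e_A(\bg,\bg')=0$, then equality holds and $Z(\bg+\bg')=Z(\bg)\oplus Z(\bg')$.
\item[(c)] If $\fm^{p-1}$ annihilates the modules in $Z(\bg)$ and $Z(\bh)$, then $e_A(\bg,\bh)=e_{A_p}(\bg,\bh)$.
\item[(d)] The dimension vector of $Z(\bg)$ is $(e_A(\bg,\be_i))_i$. We have $-\be_i\in G_A$ if and only if $P_i$ is finite-dimensional, and then $Z(-\be_i)$ is the closure of the orbit of $P_i$.
\end{itemize}
\end{Lem}

\begin{proof}
For modules of dimension less than $p$, the algebras $A$ and $A_p$ have the same varieties and the same invariants. So $\bg_A$ is injective by Theorem~\ref{thm:fd}. Let $\bg=\bg(\cM)$ and $p>\dim M$, and write $\cM=\cM_{f_0}$ with $f_0\colon P^1\to P^0$ over $A_p$. A general $f\colon P^1\to P^0$ has rank at least that of $f_0$. Hence the $\tau$-regular component for $A_p$ with $g$-vector $\bg$ consists of modules of dimension less than $p$, and it belongs to $\DecIrr^\tau(A)$. This proves surjectivity.

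The first claim of~(a) follows in the same way from Theorem~\ref{thm:fd}(b) and the semicontinuity of~\eqref{eq:homotopy}. For the second claim, choose $P^1$ and $P^0$ without common summands. For the inequality in~(b), take a general triple $(\cM,\cM',\cN)$ in $Z(\bg)\times Z(\bg')\times Z(\bh)$ and apply~(a) to $\cM\oplus\cM'$ and $\cN$. The rest of~(b) is Theorem~\ref{thm:fd}(a) for $A_p$ with $p$ large. In~(c), the two components lie in the closed subvarieties of $A_p$-modules. So they are irreducible components of these, with the same invariants.

Finally, $Z(\be_i)=\{(0,\be_i)\}$ and $E(\cM,(0,\be_i))=\dim M_i$. If $-\be_i\in G_A$, then $Z(-\be_i)$ is the closure of the orbit of $\eps_iA_p$ for all large $p$. So $\dim\eps_iA_p$ is eventually constant, and $P_i=\varprojlim\eps_iA_p$ is finite-dimensional. The converse is clear.
\end{proof}

\subsection{Jacobian algebras and mutations}
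Let $A$ be the Jacobian algebra of a reduced quiver with potential $(Q,W)$ without loops. For $\bd\in\ZZ^n$ and a vertex $k$, put
\[
d_k^\inc:=\sum_{i\to k}d_i,\qquad d_k^\out:=\sum_{k\to j}d_j,
\]
where the sums run over arrows. For a module $M$, the second derivatives of $W$ along the paths $i\to k\to j$ define a map $M(\partial_k)\colon\bigoplus_{k\to j}M_j\to\bigoplus_{i\to k}M_i$. With $\bd=\dimv M$ we have
\begin{equation}\label{eq:g}
\bg(\cM)_k=\dim\coker M(\partial_k)-d_k+v_k,
\end{equation}
see~\cite[Prop.~10.4, Rem.~10.8]{DWZ10} and also~\cite{GHLS26}. The dual $D\cM=(DM,\bv)$ is a decorated representation of $(Q^\op,W^\op)$, and $DM(\partial_k)$ is the transpose of $M(\partial_k)$. Therefore
\begin{equation}\label{eq:dual}
\bg(D\cM)_k=\bg(\cM)_k+d_k^\out-d_k^\inc,\qquad E(D\cM,D\cN)=E(\cM,\cN).
\end{equation}
The second equality follows from the first because the linear map $\bd\mapsto(d_k^\out-d_k^\inc)_k$ is skew-symmetric. In particular, $D$ maps $\DecIrr^\tau(A)$ to $\DecIrr^\tau(A^\op)$.

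Suppose that $k$ lies on no $2$-cycle, and let $A'$ be the Jacobian algebra of the mutation $\mu_k(Q,W)$ of~\cite{DWZ08}. Define $\phi_k\colon\ZZ^n\to\ZZ^n$ by $\phi_k(\bg)_k=-g_k$ and
\[
\phi_k(\bg)_i=g_i+\#\{i\to k\}\,[g_k]_+-\#\{k\to i\}\,[-g_k]_+\qquad(i\neq k).
\]
Its inverse is the corresponding map for the mutated quiver. We use three facts. First, $\mu_k^2(Q,W)$ is right equivalent to $(Q,W)$~\cite[Thm.~5.7]{DWZ08}. Second, the mutation of decorated representations preserves $E$~\cite[Thm.~7.1]{DWZ10}. Third, if $\bg(\cM)=\bg$ and $\hom(M,S_k)=[-g_k]_+$, then $\bg(\mu_k\cM)=\phi_k(\bg)$; this follows from the dual of~\cite[Lem.~5.2]{DWZ10}.

\begin{Rem}
The paper~\cite{DWZ10} is written over $\mathbb{C}$, and mostly for non-degenerate potentials. The statements just quoted are proved there by linear algebra which needs neither assumption. They are applied in the presence of $2$-cycles away from $k$ in~\cite[Thm.~1.10]{GLFS20}, and over $\Ka$ in~\cite[Prop.~2.8]{GLFW}. The next proposition is essentially contained in these two references.
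\end{Rem}

\begin{Prop}\label{prp:mut}
We have $\phi_k(G_A)=G_{A'}$, and $e_{A'}(\phi_k\bg,\phi_k\bh)=e_A(\bg,\bh)$ for all $\bg,\bh\in G_A$.
\end{Prop}

\begin{proof}
Take a general pair $(\cM,\cN)\in Z(\bg)\times Z(\bh)$. By Lemma~\ref{lem:basic}(a), its mutation has the $g$-vectors $\phi_k\bg$ and $\phi_k\bh$, and
\[
e_{A'}(\phi_k\bg,\phi_k\bh)\leq E(\mu_k\cM,\mu_k\cN)=e_A(\bg,\bh).
\]
Mutating back gives the opposite inclusion and the opposite inequality.
\end{proof}

\begin{Prop}\label{prp:exch}
Let $\bg\in G_A$, let $\bd$ be the dimension vector of $Z(\bg)$, and put $\bs_k:=\bg(S_k)=-\be_k+\sum_{k\to j}\be_j$. Then
\[
d_k+e_A(\bg,\bs_k)=\max\bigl(d_k^\out+[g_k]_+,\ d_k^\inc+[-g_k]_+\bigr).
\]
\end{Prop}

\begin{proof}
Since $Q$ has no loops, $Z(\bs_k)=\{S_k\}$. Let $\cM\in Z(\bg)$ be general. Lemma~\ref{lem:basic}(a), applied to $\cM$ and to $D\cM$, gives $\hom(M,S_k)=[-g_k]_+$ and $\hom(S_k,M)=[d_k^\inc-d_k^\out-g_k]_+$. Hence
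\begin{align*}
d_k+E(\cM,S_k)&=\hom(M,S_k)+\hom(S_k,M)+g_k+d_k^\out\\
&=d_k^\out+[g_k]_++[d_k^\inc-d_k^\out-g_k]_+ ,
\end{align*}
which is the stated maximum.
\end{proof}

\section{Curves on marked surfaces}\label{sec:curves}

\subsection{Laminations and intersection numbers}
We refer to~\cite{FST08} for ideal arcs, tagged arcs and their triangulations. A \emph{closed curve} will always be simple, and will not bound a disc with at most one puncture. A \emph{laminate} is a tagged arc or a closed curve, up to isotopy. We write $\intn(\alpha,\beta)$ for the minimal number of interior crossings of two curves.

\begin{Def}[\cite{QZ17}]
The \emph{intersection number} of two laminates is
\[
\Int(\alpha,\beta):=\intn(\alpha,\beta)+\nu(\alpha,\beta)-\kappa(\alpha,\beta).
\]
Here $\nu$ counts the pairs formed by an end of $\alpha$ and an end of $\beta$ which lie at the same puncture and have different tags. We set $\kappa=1$ if $\alpha$ and $\beta$ have the same underlying arc and their tags differ at exactly one end, and $\kappa=0$ otherwise.

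A \emph{lamination} is a finite formal sum of laminates whose pairwise intersection numbers vanish. We extend $\Int$ bilinearly.
\end{Def}

The laminations form a tame partial KRS-monoid $\Lam(\bSu)$. For $\partial\Sigma\neq\emptyset$ it is the one of~\cite[Sec.~4.3]{GLFW}, where a closed curve around two punctures is recorded as an arc marked $(*,*)$.

Let $a$ be an ideal arc which cuts out a monogon with one puncture $p$. We call $a$ \emph{enclosing}, and put $\hat a:=\{r,r^{(p)}\}$, where $r$ is the plain arc inside the monogon and $r^{(p)}$ is its copy notched at $p$. For any other ideal arc put $\hat a:=\{a\}$, and for a boundary segment put $\hat a:=\emptyset$. The tagged triangulation \emph{associated} with an ideal triangulation is obtained by replacing each enclosing arc with $r^{(p)}$. In each triangle which is not self-folded, whenever a side $a$ is followed clockwise by a side $a'$, we draw an arrow from each member of $\hat a$ to each member of $\hat a'$. Deleting $2$-cycles gives $Q(T)$.

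\subsection{Dual shear coordinates}\label{ssec:shear}
Changing all tags at a puncture, in $T$ and in all laminates at once, affects neither $Q(T)$ nor $\Int$. By definition it does not affect the shear coordinates either. Given $k\in T$, we may thus assume that $T$ is associated with an ideal triangulation in which the arc corresponding to $k$ is not a folded side. The flip of $k$ then corresponds to an ideal flip~\cite[Sec.~9]{FST08}.

Choose a complete hyperbolic metric of finite area with geodesic boundary on $\Sigma\setminus(\Ma\cup\Pu)$, and represent all curves by geodesics. Their lifts to the universal cover are chords of the disc. A lift of the arc corresponding to $k$ is the diagonal $13$ of an ideal quadrilateral with vertices $1,2,3,4$ in anticlockwise order. The sides $12$ and $34$ give the arrows into $k$, and the sides $23$ and $41$ give the arrows out of $k$.

For a chord $\xi$ which does not end at one of the four vertices, put $s(\xi)=1$ if $\xi$ crosses $12$ and $34$, put $s(\xi)=-1$ if it crosses $23$ and $41$, and put $s(\xi)=0$ otherwise. For a lift $b$ of a tagged arc $\beta$, let $b^+$ be obtained by moving each plain end slightly anticlockwise along the circle and each notched end slightly clockwise. Let $b^-$ be obtained by the opposite moves. If $\beta$ is a closed curve, put $b^\pm=b$. Then
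\[
\Sh_T(\beta)_k:=\sum_b s(b^+),
\]
where $b$ runs through the lifts of $\beta$. In other words, we list the arcs and boundary segments met by $b^+$ and join consecutive ones by the clockwise arrow of the triangle between them. In this walk, each sink counts $+1$ and each source counts $-1$.

These are the dual shear coordinates of~\cite[Sec.~4.10]{GLFW}: on the surface, moving an end means sliding it along the boundary or letting it spiral into the puncture. We extend $\Sh_T$ additively and use the following known facts.
\begin{itemize}
\item[(S1)] $\Sh_T\colon\Lam(\bSu)\to\ZZ^T$ is bijective; see~\cite[Thm.~13.6]{FT18} and~\cite[Thm.~4.4]{Re14}.
\item[(S2)] If $T'$ is the flip of $T$ at $k$, then $Q(T')$ is the mutation of $Q(T)$ at $k$, and $\Sh_{T'}(\beta)=\phi_k(\Sh_T(\beta))$ for every laminate $\beta$; see~\cite[Sec.~9]{FST08} and~\cite[Thm.~13.5]{FT18}.
\item[(S3)] Any two tagged triangulations are connected by flips, except on a once-punctured closed surface. There the plain and the notched triangulations form two classes~\cite[Prop.~7.10]{FST08}.
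\end{itemize}
The definition gives $\Sh_T(i)=\be_i$ for $i\in T$. By~(S2), the arc $k'$ which replaces $k$ in the flip has $\Sh_T(k')=-\be_k+\sum_{k\to j}\be_j$.

\subsection{The exchange relation}
\begin{Lem}\label{lem:exch}
Let $k\in T$ have flip $k'$, and let $\beta$ be a laminate. Put $d_i:=\Int(i,\beta)$ for $i\in T$, and $\bg:=\Sh_T(\beta)$.
\begin{itemize}
\item[(a)] $d_k+\Int(k',\beta)=\max\bigl(d_k^\out+[g_k]_+,\ d_k^\inc+[-g_k]_+\bigr)$.
\item[(b)] The number $2g_k-(d_k^\inc-d_k^\out)$ is bounded independently of $\beta$. It vanishes if $\beta$ is a closed curve.
\end{itemize}
\end{Lem}

\begin{proof}
We keep the setting of Section~\ref{ssec:shear}. Both claims are symmetric in $k$ and $k'$, and the diagonals $13$ and $24$ are not both enclosing. So we may assume that $13$ is not enclosing. Then no side of the quadrilateral is a folded side.

For an ideal arc or boundary segment $a$, put $J(a):=\sum_{\alpha\in\hat a}\Int(\alpha,\beta)$. Regarding $a$ as plain, we claim that
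\begin{equation}\label{eq:J}
J(a)=\intn(a,\beta)+\nu(a,\beta)-\kappa(a,\beta).
\end{equation}
Only the case $\hat a=\{r,r^{(p)}\}$ needs an argument; it is also~\cite[Prop.~2.3]{Yu24}. If $r$ underlies $\beta$, both sides are $2$ when $\beta$ is notched at the base point of $a$, and $0$ otherwise. If not, then $\beta$, being simple, meets the monogon in segments which either go once around $p$ or run from $a$ straight to $p$. So $\intn(a,\beta)$ is $2\intn(r,\beta)$ plus the number of ends of $\beta$ at $p$. Each of these ends has a different tag from exactly one of $r$ and $r^{(p)}$, and~\eqref{eq:J} follows.

Let $\chi_{ij}(\xi)\in\{0,1\}$ record whether a chord $\xi$ crosses $ij$. By inspection,
\begin{equation}\label{eq:ptolemy}
\chi_{12}+\chi_{34}-\chi_{23}-\chi_{41}=2s,\qquad
\chi_{13}+\chi_{24}-\chi_{23}-\chi_{41}=2[s]_+ .
\end{equation}
For a lift $b$ of $\beta$, put
\[
u_{ij}(b):=\tfrac12\bigl(\chi_{ij}(b^+)+\chi_{ij}(b^-)-\#\{\text{common endpoints of $b$ and $ij$}\}\bigr).
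\]
This is $1$ if $b$ crosses $ij$, it is $-1$ if $b=ij$ and exactly one end of $b$ is notched, and it is $0$ otherwise. So~\eqref{eq:J} says that $J(ij)=\sum_bu_{ij}(b)+\nu(ij,\beta)$.

Both $\nu(ij,\beta)$ and the number of common endpoints are sums of a term depending on $i$ and a term depending on $j$. They therefore cancel in the two alternating sums of~\eqref{eq:ptolemy}. Moreover, the lifts of $\beta$ do not cross each other, and ends at the same point are moved in the same direction. Hence the numbers $s(b^+)$ do not take both signs, and neither do the numbers $s(b^-)$. Put $s^\pm:=\sum_bs(b^\pm)$, so that $s^+=g_k$. With $J^\inc:=J(12)+J(34)$ and $J^\out:=J(23)+J(41)$, summing~\eqref{eq:ptolemy} gives
\[
J^\inc-J^\out=s^++s^-,\qquad J(13)+J(24)=J^\out+[s^+]_++[s^-]_+ .
\]
Eliminating $s^-$, we get
\begin{equation}\label{eq:Jexch}
J(13)+J(24)=\max\bigl(J^\out+[g_k]_+,\ J^\inc+[-g_k]_+\bigr).
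\end{equation}

If $24$ is not enclosing, no $2$-cycle through $k$ is deleted in forming $Q(T)$, and~\eqref{eq:Jexch} is~(a). If $24$ is enclosing, then two sides which meet at the vertex $1$ or $3$ are lifts of the enclosed arc $r$. In this case $k'=r^{(p)}$, and one $2$-cycle between $k$ and $r$ is deleted. So $J(24)$, $J^\inc$ and $J^\out$ exceed $\Int(k',\beta)$, $d_k^\inc$ and $d_k^\out$ by the same number $d_r$, and~(a) follows again.

In both cases $2g_k-(d_k^\inc-d_k^\out)=s^+-s^-$. A lift $b$ with $s(b^+)\neq s(b^-)$ starts in one of the four closed corners of the quadrilateral. Each corner contains at most three lifts of each end of $\beta$. This proves~(b).
\end{proof}

\subsection{Dehn twists}
\begin{Lem}\label{lem:twist}
Let $t_\gamma$ be the Dehn twist along a closed curve $\gamma$, let $\alpha$ be a tagged arc, and put $q:=\intn(\alpha,\gamma)$. For every laminate $\beta$ we have, as $m\to\infty$,
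\[
\Int(t_\gamma^m\alpha,\beta)=mq\Int(\gamma,\beta)+O(1),\qquad
\Sh_T(t_\gamma^m\alpha)=mq\Sh_T(\gamma)+O(1).
\]
\end{Lem}

\begin{proof}
Let $t=\prod_jt_{\gamma_j}^{m_j}$ be a product of twists along disjoint curves on a closed surface. For closed curves $\delta,\delta'$, the number $\intn(t\delta,\delta')$ differs from $\sum_j|m_j|\intn(\delta,\gamma_j)\intn(\gamma_j,\delta')$ by an amount bounded independently of the $m_j$~\cite[Lem.~4.2]{Iv92}.

We reduce to this case. First double $\Sigma$ along its boundary segments. This turns all marked points into punctures and preserves $\intn$ for curves in $\Sigma$. Then replace the punctures by geodesic boundary circles, represent arcs by orthogeodesics, and double again. The double of an arc is a closed geodesic, all crossing numbers are doubled, and the double of $t_\gamma^m$ is $t_\gamma^mt_{\bar\gamma}^{-m}$, where $\bar\gamma$ is the mirror copy of $\gamma$. Since $|\Int-\intn|\leq4$, the first estimate follows. The second follows from the first, applied to the arcs of $T$, and Lemma~\ref{lem:exch}(b).
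\end{proof}

\section{Intersection numbers and generic \texorpdfstring{$E$}{E}-invariants}\label{sec:main}
Until Section~\ref{ssec:converse}, the potential $W$ on $Q(T)$ is non-degenerate. On a once-punctured closed surface we assume that $T$ is plain, as we may after changing all tags. By~(S3), all tagged arcs are then reachable, except the notched arcs on a once-punctured closed surface.

Call a laminate $\beta$ \emph{realized} if $\Sh_T(\beta)\in G_A$. For realized laminates, write
\[
Z(\beta):=Z(\Sh_T(\beta)),\qquad e(\alpha,\beta):=e_A(\Sh_T(\alpha),\Sh_T(\beta)).
\]
By Proposition~\ref{prp:mut} and~(S2), the set of realized laminates and the function $e$ do not change if we flip $T$ and mutate $W$ accordingly. So we are free to replace $T$ by any triangulation obtained from it by flips.

\subsection{Tagged arcs}
\begin{Prop}\label{prp:arcs}
All reachable arcs $\alpha,\beta$ are realized and satisfy $e(\alpha,\beta)=\Int(\alpha,\beta)$.
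\end{Prop}

\begin{proof}
If $\beta\in T$, then $\Sh_T(\beta)=\be_\beta\in G_A$, and $e(i,\beta)=0=\Int(i,\beta)$ for all $i\in T$. Now suppose that $e(i,\beta)=\Int(i,\beta)$ for all arcs $i$ of some triangulation, which we call $T$. By Lemma~\ref{lem:basic}(d), these numbers form the dimension vector of $Z(\beta)$. The flip $k'$ of $k\in T$ has $\Sh_T(k')=\bs_k$. So Proposition~\ref{prp:exch} and Lemma~\ref{lem:exch}(a) give $e(k',\beta)=\Int(k',\beta)$. The claim follows by induction on the number of flips.
\end{proof}

\subsection{Triangulations adapted to a closed curve}\label{ssec:adapted}
Let $\gamma$ be a closed curve. Given a path from a marked point to one side of $\gamma$, we get a loop by following the path, going around $\gamma$, and returning. This loop is an ideal arc or a boundary segment, because $\gamma$ does not bound a disc with at most one puncture. There are two cases.
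\begin{itemize}
\item[(I)] Both sides of $\gamma$ can be joined to marked points. Then two disjoint such loops $\ell,\ell'$ cut out an annulus $\bSu_\gamma$ around $\gamma$, with one marked point on each boundary component. We have $\ell=\ell'$ only if $\bSu$ is the once-punctured torus.
\item[(II)] The curve $\gamma$ bounds a subsurface of positive genus without marked points. Then one such loop $\ell$ cuts out an unpunctured surface $\bSu_\gamma$ with one boundary component and one marked point, and $\gamma$ is parallel to its boundary.
\end{itemize}
Choose a triangulation $T_\gamma$ of $\bSu_\gamma$ and extend it, together with the loops, to an ideal triangulation of $\bSu$. We may assume that $T$ is the associated tagged triangulation. Then $Q(T_\gamma)$ is a full subquiver of $Q(T)$. The restriction of $W$ to it is non-degenerate~\cite[Cor.~22]{LF09}. Its Jacobian algebra $\Lambda$ is the quotient of $A$ by the closed ideal generated by the remaining idempotents.

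Let $c$ and $d$ be the other two sides of the triangle of $T_\gamma$ on $\ell$, named so that this triangle gives an arrow $c\to d$. The only arrows between $Q(T_\gamma)$ and the rest of $Q(T)$ are
\[
d\to j\to c\qquad\text{for } j\in\hat\ell,\text{ and in case (I) also for } j\in\hat\ell'.
\]
In case~(I), $Q(T_\gamma)$ is the Kronecker quiver $c\rightrightarrows d$, and the cyclic walk of $\gamma$ is $c\to d\leftarrow c$.

In case~(II), let $a_1,\dots,a_N$ be the ends of the arcs of $T_\gamma$, in anticlockwise order around the marked point. The arrows of $Q(T_\gamma)$ are the $a_t\to a_{t+1}$. The end $a_1$ belongs to $c$ and the end $a_N$ belongs to $d$. The other ends of $c$ and $d$ are consecutive, say $a_u$ and $a_{u+1}$. The cyclic walk of $\gamma$ is $a_1\to\dots\to a_N\leftarrow a_1$.

Thus in both cases
\begin{equation}\label{eq:shgamma}
\Sh_T(\gamma)=\be_d-\be_c .
\end{equation}
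Put $R_c:=\eps_c\Lambda\eps_c$, $R_d:=\eps_d\Lambda\eps_d$ and $H:=\eps_c\Lambda\eps_d$.

\begin{Lem}\label{lem:bimod}
The algebra $\Lambda$ is finite-dimensional, and $\eps_d\Lambda\eps_c=0$. For each $f_0\in H\setminus\fm^2$, a general $f\in H$ satisfies $H=R_cf_0\oplus fR_d$.
\end{Lem}

\begin{proof}
In case~(I) we have $R_c=R_d=\Ka$ and $H=\Ka^2$, and the claim is clear.

In case~(II) we work on $\bSu_\gamma$, where all arcs are reachable. Let $\rho$ move both ends of an arc once along the boundary, keeping the surface on the left. The definition of the shear coordinates gives $\Sh_{T_\gamma}(\rho^{-1}i)=-\be_i$ for $i\in T_\gamma$. By Proposition~\ref{prp:arcs} and Lemma~\ref{lem:basic}(d), the algebra $\Lambda$ is finite-dimensional and
\[
\dim\eps_i\Lambda\eps_j=\intn(\rho^{-1}i,j).
\]
These dimensions do not depend on the non-degenerate potential. So we may compute them for the sum of the $3$-cycles given by the triangles, which is non-degenerate~\cite[Thm.~31]{LF09}. Its Jacobian algebra is gentle~\cite{ABCP10}, with a basis formed by the trivial paths and the subpaths of $a_1\to\dots\to a_N$ of positive length. Hence
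\[
\dim R_c=\dim R_d=2,\qquad\dim H=4,\qquad\eps_d\Lambda\eps_c=0 .
\]
In particular $R_c=\Ka[x]/(x^2)$ and $R_d=\Ka[y]/(y^2)$ with $x,y\in\fm$.

Next, consider the arc $\rho c$. We have $\intn(\rho c,d)=\intn(\rho^{-1}d,c)=\dim\eps_d\Lambda\eps_c=0$. For a lift $b$ of $\rho c$, the walk of $b^+$ is
\[
\ell\to a_1\to\dots\to a_N\leftarrow a_u\leftarrow\dots\leftarrow a_1\to a_N\leftarrow\dots\leftarrow a_1\leftarrow\ell .
\]
Apart from its ends, it has two sinks at $d$ and one source at $c$. So $\Sh_{T_\gamma}(\rho c)=2\be_d-\be_c$. By Proposition~\ref{prp:arcs}, Lemma~\ref{lem:basic}(d) and Theorem~\ref{thm:fd}(b), the cokernel of a general map $(\eps_d\Lambda)^2\to\eps_c\Lambda$ vanishes at $d$. This means that $H$ is generated by two elements over $R_d$. By dimension, it is free of rank two over $R_d$. The same argument applies to the opposite potential on the mirror image of $\bSu_\gamma$, where $c$ and $d$ change roles. So $H$ is also free of rank two over $R_c$.

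The kernel of $x$ on $H$ is therefore $xH\subseteq\fm^2$, and $U:=R_cf_0$ has dimension two. The subspace $Hy\subseteq\fm^2$ also has dimension two, and it is not contained in $U$, since $f_0\notin\fm^2$. Up to scalars, the non-zero elements of $R_d$ are $y$ and the $1+ty$ with $t\in\Ka$. The $f\in H$ with $fy\in U$ form a proper subspace. The $f\in H$ with $f(1+ty)\in U$ for some $t$ form the set $\bigcup_tU(1-ty)$, which has dimension at most three. For every other $f$, the map $R_d\to H/U$, $v\mapsto fv$, is injective and hence bijective.
\end{proof}

\subsection{Closed curves}
\begin{Prop}\label{prp:self}
Every closed curve $\gamma$ is realized, and $e(\gamma,\gamma)=0$.
\end{Prop}

\begin{proof}
We keep the notation of Section~\ref{ssec:adapted}. For $0\neq f\in H$, let $M_f:=\eps_c\Lambda/f\Lambda$. As a $\Lambda$-module it has the $g$-vector $\be_d-\be_c$. We have $(M_f)_c=R_c$ and $(M_f)_d=H/fR_d$. By Lemma~\ref{lem:bimod}, a given $f_0\in H\setminus\fm^2$ acts as an isomorphism $(M_f)_c\to(M_f)_d$ for general $f$.

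We claim that, for general $f$, the $g$-vector of $M_f$ as an $A$-module is also $\be_d-\be_c$. By~\eqref{eq:g}, the entries at the vertices of $Q(T_\gamma)$ are the same as over $\Lambda$. It remains to show that $M_f(\partial_j)$ is surjective for each vertex $j$ outside $Q(T_\gamma)$ which receives an arrow from $d$.

Suppose first that $\bSu$ is not the once-punctured torus. Then there is exactly one path $d\to j\to c$, and $M_f(\partial_j)$ is the action of the image $f_0\in H$ of the corresponding second derivative of $W$. If $f_0\in\fm^2$, then no cubic term of $W$ contains this path. The composite arrow $d\to c$ created by mutating at $j$ is then not cancelled, and it forms a $2$-cycle with an arrow $c\to d$. This contradicts non-degeneracy. So $f_0\notin\fm^2$, and $M_f(\partial_j)$ is bijective for general $f$.

For the once-punctured torus, the quiver is $c\rightrightarrows d\rightrightarrows j\rightrightarrows c$. The cubic part of $W$ is a tensor in $V_1\otimes V_2\otimes V_3$, where the $V_i$ are the three arrow spaces and $V_1=H$. The mutation at each vertex must cancel both opposite arrows. So each of the three maps $V_i^*\to V_{i'}\otimes V_{i''}$ given by this tensor is injective. The $2\times2$ matrix $M_f(\partial_j)$ is the image in $V_2\otimes V_3$ of a linear form on $V_1$ with kernel $\Ka f$. If it were singular for all $f$, the image of $V_1^*$ would be a linear space of tensors of rank at most one. It would then lie in a subspace $v\otimes V_3$ or $V_2\otimes v$, contradicting the injectivity of one of the other two maps. So $M_f(\partial_j)$ is bijective for general $f$, and the claim is proved.

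By~\eqref{eq:shgamma}, the curve $\gamma$ is realized. The space $\Hom(M_f,M_{f'})$ is the kernel of the action $(M_{f'})_c\to(M_{f'})_d$ of $f$. So for general $f$, the number $E^\circ(M_f,M_{f'})$ is the dimension of its cokernel $H/(R_cf+f'R_d)$. The vanishing of this cokernel is an open condition on $(f,f')$, and it holds somewhere by Lemma~\ref{lem:bimod}. Hence $E(M_f,M_{f'})=0$ for a general pair, and Lemma~\ref{lem:basic}(a) gives $e(\gamma,\gamma)=0$.
\end{proof}

\begin{Thm}\label{thm:int}
If each of $\alpha$ and $\beta$ is a reachable arc or a closed curve, then $e(\alpha,\beta)=\Int(\alpha,\beta)$.
\end{Thm}

\begin{proof}
Let $\beta$ be a realized laminate with $e(\alpha,\beta)=\Int(\alpha,\beta)$ for all reachable arcs $\alpha$. We show that $e(\gamma,\beta)=\Int(\gamma,\beta)$ for every closed curve $\gamma$. This suffices. By Proposition~\ref{prp:arcs} it applies when $\beta$ is a reachable arc, and then, by the symmetry of $e$, it applies when $\beta$ is a closed curve.

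Take $T$ adapted to $\gamma$, and put $\alpha_m:=t_\gamma^m c$ and $q:=\intn(c,\gamma)>0$. The arcs $\alpha_m$ are plain, hence reachable. The twist fixes each $j\in T\setminus T_\gamma$, so $e(\alpha_m,j)=\Int(\alpha_m,j)=\Int(c,j)=0$. Thus all modules in all the components $Z(\alpha_m)$ are modules over the finite-dimensional algebra $\Lambda$. We can therefore choose a single $p$ such that $\fm^{p-1}$ annihilates the modules in $Z(\beta)$, in $Z(\gamma)$ and in every $Z(\alpha_m)$.

The function $\psi(\bg):=e_{A_p}(\bg,\Sh_T(\beta))$ is defined on all of $\ZZ^T$. It is subadditive by Lemma~\ref{lem:basic}(b), so
\[
|\psi(\bg)-\psi(\bg')|\leq\max\bigl(\psi(\bg-\bg'),\psi(\bg'-\bg)\bigr).
\]
By Lemma~\ref{lem:basic}(b),(c) and Proposition~\ref{prp:self}, we have $\psi(\Sh_T(\alpha_m))=e(\alpha_m,\beta)$ and $\psi(mq\Sh_T(\gamma))=mq\,e(\gamma,\beta)$. By Lemma~\ref{lem:twist}, the two arguments of $\psi$ differ by a bounded vector. Hence
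\[
mq\,e(\gamma,\beta)=e(\alpha_m,\beta)+O(1)=\Int(\alpha_m,\beta)+O(1)=mq\Int(\gamma,\beta)+O(1),
\]
where the last step uses Lemma~\ref{lem:twist} again. Divide by $mq$ and let $m\to\infty$.
\end{proof}

\subsection{Closed surfaces with one puncture}\label{ssec:once}
In this subsection $\bSu$ is closed and has exactly one puncture. There are no self-folded triangles, and every vertex of $Q(T)$ has exactly two incoming and two outgoing arrows. Let $\beta^{\bowtie}$ be obtained from a laminate $\beta$ by changing all tags. Reversing the orientation of $\Sigma$ replaces $Q(T)$ by $Q(T)^\op$, interchanges $b^+$ and $b^-$, and changes the sign of $s$. So the shear coordinates on the mirror image are
\begin{equation}\label{eq:mirror}
\Sh_T^\op(\beta)=-\Sh_T(\beta^{\bowtie}).
\end{equation}
In particular, $\Sh_T(i^{\bowtie})=-\be_i$ for $i\in T$.

The sum $\sigma(\bg):=\sum_ig_i$ is invariant under all $\phi_k$. Evaluating it in a suitable triangulation, we see that $\sigma(\Sh_T(\beta))$ is $1$ for plain arcs, $-1$ for notched arcs, and, by~\eqref{eq:shgamma}, $0$ for closed curves. No lamination contains both a plain and a notched arc. By~(S1), the map $\Sh_T$ therefore identifies $\Lam_T(\bSu)$ with $\{\sigma\geq0\}$, and the laminations without arcs with $\{\sigma=0\}$.

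\begin{Lem}\label{lem:half}
If $\dim A=\infty$, then $G_A=\{\bg\in\ZZ^T\mid\sigma(\bg)\geq0\}$.
\end{Lem}

\begin{proof}
By Propositions~\ref{prp:arcs} and~\ref{prp:self}, the monoid $G_A$ contains $\{\sigma\geq0\}$. If it also contained a vector $\bg$ with $\sigma(\bg)<0$, it would contain $-\be_i=\bg+(-\be_i-\bg)$ for all $i$. Then $A$ would be finite-dimensional by Lemma~\ref{lem:basic}(d).
\end{proof}

\begin{Prop}\label{prp:weight}
If $\dim A<\infty$, then all the spaces $\eps_iA\eps_j$ have the same dimension $w$, and $e(\alpha,\beta)=\Int_w(\alpha,\beta)$ for all laminates $\alpha,\beta$.
\end{Prop}

\begin{proof}
All laminates are realized by Theorem~\ref{thm:fd}(a). The duality $\Hom_A(-,A)$ changes the sign of the $g$-vector of a map between projectives, and it preserves the right side of~\eqref{eq:homotopy}. So $e_A(\bg,\bh)=e_{A^\op}(-\bg,-\bh)$ by Lemma~\ref{lem:basic}(a). The potential $W^\op$ is non-degenerate. By~\eqref{eq:mirror} and Theorem~\ref{thm:int} for the mirror image, we get
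\begin{equation}\label{eq:notched}
e(\alpha,\beta)=\Int(\alpha,\beta)\quad\text{if neither $\alpha$ nor $\beta$ is a plain arc.}
\end{equation}
It remains to pair a plain arc with a notched one.

Let $\gamma$ be a closed curve, $\bg:=\Sh_T(\gamma)$, and let $\cM\in Z(\gamma)$ be general. By Theorem~\ref{thm:int}, its dimension vector is $d_i=\intn(i,\gamma)$. So $\bg(D\cM)=-\bg$ by~\eqref{eq:dual} and Lemma~\ref{lem:exch}(b). The orbit of $P_i$ is dense in $Z(i^{\bowtie})$, so~\eqref{eq:notched} gives $E(\cM,P_i)=d_i$. Therefore
\[
d_i=E(D\cM,DP_i)\geq E^\circ(D\cM,DP_i)=\hom(P_i,M)-\bg\cdot\dimv P_i=d_i-\bg\cdot\dimv P_i .
\]
Thus $\Sh_T(\gamma)\cdot\dimv P_i\geq0$ for all closed curves $\gamma$. The vectors $\Sh_T(\gamma)$ generate the group $\{\sigma=0\}$ as a monoid, so $\dimv P_i$ is orthogonal to this group. This says that $\dim\eps_iA\eps_j$ does not depend on $j$. Applying the same argument to $A^\op$ shows that it does not depend on $i$ either. Call it $w$.

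Fix $i\in T$. For all $j\in T$ we have $e(j,i^{\bowtie})=w$ and $\Int(j,i^{\bowtie})=4$. Every vertex has two incoming and two outgoing arrows, so the relation in Lemma~\ref{lem:exch}(a) remains true if the constant $w-4$ is added to all intersection numbers. The induction in the proof of Proposition~\ref{prp:arcs} now gives
\begin{equation}\label{eq:w}
e(\alpha,i^{\bowtie})=\intn(\alpha,i)+w\qquad\text{for all plain arcs $\alpha$.}
\end{equation}
After a flip and the corresponding mutation, the Jacobian algebra is still finite-dimensional, by Proposition~\ref{prp:mut} and Lemma~\ref{lem:basic}(d). So~\eqref{eq:w} also holds for the arcs $i$ of the new triangulation, with some constant $w'$. An arc $i$ common to both triangulations shows that $w'=w$. By~(S3), formula~\eqref{eq:w} holds for every plain arc $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
In~(a), all laminates are realized by Propositions~\ref{prp:arcs} and~\ref{prp:self}. So $G_A=\ZZ^T$ by~(S1), and $A$ is finite-dimensional by Lemma~\ref{lem:basic}(d). Let $\mathcal{L}$ denote $\Lam(\bSu)$ in~(a) and~(b), and $\Lam_T(\bSu)$ in~(c). Let $I$ denote $\Int$ in~(a) and~(c), and $\Int_w$ in~(b). Note that $\Int$ and $\Int_w$ vanish on the same pairs.

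In all three cases $\Sh_T\colon\mathcal{L}\to G_A$ is bijective, by~(S1) and Lemma~\ref{lem:half}. By Lemma~\ref{lem:basic}, the map
\[
\pi_T(L):=Z(\Sh_T(L))
\]
is a bijection $\mathcal{L}\to\DecIrr^\tau(A)$, and it is the only map with $\bg_A\circ\pi_T=\Sh_T$. By Theorem~\ref{thm:int} and Proposition~\ref{prp:weight}, we have $e=I$ on the laminates in $\mathcal{L}$.

Let $L=\beta_1+\dots+\beta_r\in\mathcal{L}$, where the $\beta_i$ are laminates, possibly repeated. Then $e(\beta_i,\beta_j)=0$ for all $i,j$. Applying Lemma~\ref{lem:basic}(b) repeatedly, we get $\pi_T(L)=Z(\beta_1)\oplus\dots\oplus Z(\beta_r)$ and
\[
e_A(\pi_T(L),\pi_T(L'))=I(L,L')\qquad\text{for all }L'\in\mathcal{L}.
\]
So $\pi_T$ respects the pairings and the partial sums. Since $\mathcal{L}$ is a tame partial KRS-monoid, so is $\DecIrr^\tau(A)$. This proves Theorem~\ref{thm:main} and Corollary~\ref{cor:tame}.\qed

\subsection{Proof of Theorem~\ref{thm:converse}}\label{ssec:converse}
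Let $T'$ be the flip of $T$ at $k$, and let $(Q',W'):=\mu_k(Q(T),W)$, with Jacobian algebra $A'$. The quiver $Q'$ consists of $Q(T')$ and possibly some $2$-cycles which avoid $k$. By Proposition~\ref{prp:mut} and~(S2), all reachable arcs $\alpha,\beta$ have their vectors $\Sh_{T'}$ in $G_{A'}$ and satisfy
\[
e_{A'}(\Sh_{T'}(\alpha),\Sh_{T'}(\beta))=\Int(\alpha,\beta).
\]

Let $i\in T'$, and let $i'$ be its flip. Lemma~\ref{lem:exch}(a) with $\beta=i$ gives $\Int(i',i)=1$, and $\Int(i',j)=0$ for the other arcs $j\in T'$. By Lemma~\ref{lem:basic}(d), the component $Z(\Sh_{T'}(i'))$ has dimension vector $\be_i$. So it consists of a single decorated representation $(S_i,\bv)$. For $j\neq i$, comparing the $j$-th entries of $\bg(S_i,\bv)$ and $\Sh_{T'}(i')$ gives
\[
\#\{i\to j\text{ in }Q'\}+v_j=\#\{i\to j\text{ in }Q(T')\}.
\]
Since $v_j\geq0$, we conclude that $Q'=Q(T')$. Thus $(T',W')$ again satisfies the hypothesis of the theorem. By induction, every iterated mutation of $(Q(T),W)$ is $2$-acyclic, that is, $W$ is non-degenerate.\qed

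\end{document}
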